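\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hH}{\widehat{\mathcal{H}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title{The Isotypes of Singular Polynomials of the Affine Hecke Algebra for All Parameters}
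\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The action of the affine Hecke algebra of type $A$ on polynomials in $N$ variables depends on two parameters $(q,t)$. A polynomial is singular if the Cherednik operators and the Jucys--Murphy elements agree on it. For $q^mt^n=1$, with $2\le n\le N$ and $q$ not a root of unity, Colmenarejo and Dunkl constructed singular polynomials of isotypes $(dn-1,n-1,\dots,n-1,r)$, and Dunkl showed that this list is complete. We determine the irreducible Hecke modules which occur among the singular polynomials for all nonzero $q$ and $t$. If $q$ has finite order $\ell$ and the Hecke algebra is semisimple, a partition occurs exactly when it has a standard tableau with contents $0,1,\dots,N-1$ modulo the order of $t^\ell$. In particular every partition occurs when $t$ is a power of $q$. An analogous criterion holds without semisimplicity. The number of such tableaux bounds the multiplicity, which is a rank over the symmetric polynomials in $x_1^\ell,\dots,x_N^\ell$. We compute this rank for all hooks, and we describe the whole space of singular polynomials when the order of $t^\ell$ exceeds $N/2$.
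\end{abstract}

\section{Introduction}

Let $N\ge2$, let $q,t$ be nonzero complex numbers, and let $\cP=\C[x_1,\dots,x_N]$. The symmetric group $\cS_N$ permutes the variables, and $s_i$ is the exchange of $x_i$ and $x_{i+1}$. Following the conventions of Dunkl \cite{D}, set
\[
T_ip:=(1-t)x_{i+1}\frac{p-s_ip}{x_i-x_{i+1}}+t\,s_ip,\qquad
wp(x):=p(qx_N,x_1,\dots,x_{N-1}).
\]
The $T_i$ ($1\le i<N$) obey the braid relations and $(T_i-t)(T_i+1)=0$, which define the Hecke algebra $\cH=\cH_N(t)$. The affine Hecke algebra $\hH$ has one more generator, the invertible element $w$, with
\begin{equation}\label{wrel}
wT_{i+1}=T_iw\quad(1\le i\le N-2),\qquad w^2T_1=T_{N-1}w^2 .
\end{equation}
The Cherednik operators and the Jucys--Murphy elements are
\begin{align*}
\xi_i&:=t^{i-1}T_i\cdots T_{N-1}wT_1^{-1}\cdots T_{i-1}^{-1},\\
\omega_i&:=t^{i-N}T_i\cdots T_{N-1}T_{N-1}\cdots T_i\qquad(1\le i\le N).
\end{align*}
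A polynomial $p$ is \emph{singular} if $\xi_ip=\omega_ip$ for all $i$; equivalently, the $q$-Dunkl operators of Baker and Forrester \cite{BF} annihilate $p$. The singular polynomials form a graded $\cH$-module $\Sing$. An irreducible $\cH$-module \emph{occurs} if it embeds in $\Sing$.

Colmenarejo and Dunkl \cite{CD} and Dunkl \cite{D} found the modules which occur when $q^mt^n=1$, with $m\geq1$ and $2\le n\le N$, provided that $q$ is not a root of unity. Our purpose is to answer the question for every $(q,t)$. The main case is that of a primitive $\ell$-th root of unity $q$. Let $e\le\infty$ be the order of $t^\ell$, and let $c(i,Y)$ be the content of $i$ in a tableau $Y$. When $\cH$ is semisimple we prove the following.
\begin{quote}
\emph{The module of isotype $\tau$ occurs if and only if some reverse standard Young tableau $Y$ of shape $\tau$ satisfies $c(i,Y)\equiv N-i \pmod e$ for all $i$.}
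\end{quote}
For arbitrary $t$, an irreducible module occurs if and only if $(t^{\ell(N-i)})_{i=1}^N$ is a joint eigenvalue of $\omega_1^\ell,\dots,\omega_N^\ell$ on it. Thus the eigenvalue condition, which by \cite{D} is not sufficient in general, becomes sufficient at roots of unity. We also bound the multiplicities, and we compute them for all hooks and for $e>N/2$. We do not obtain a closed formula for the multiplicity of every isotype.

The proof uses the monodromy operators of a quantum Knizhnik--Zamolodchikov (qKZ) system, which are multiplicative analogues of $p$-curvature. At roots of unity, Koroteev and Smirnov \cite{KS} relate the spectra of such operators to Bethe equations, and Tarasov and Varchenko \cite{TV} construct eigenvectors, as well as some Laurent polynomial solutions, for $U_q(\mathfrak{sl}_2)$. Etingof and Varchenko \cite{EV} have related spectral results in characteristic $p$. The centre of the double affine Hecke algebra at roots of unity was studied by Varagnolo and Vasserot \cite{VaVa}. For the isotype $(N-1,1)$ and $e=1$, our rank formula is the analogue of theorems in characteristic $p$ by Varchenko and Vologodsky \cite{VV} and by Mukhin and Varchenko \cite{MV}. Exterior powers were used at two special levels by Belkale, Mukhin and Varchenko \cite{BMV}. For $e=2$ the tableaux above are, up to reversing the entries, the chess tableaux of \cite{CEF}. To our knowledge the criterion itself, and Lemma \ref{rigid} on which it rests, are new.

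Section \ref{prelim} gathers background material. Section \ref{necessary} introduces the monodromy operators and derives the necessary condition, and Section \ref{exist} proves its sufficiency. Section \ref{hooks} treats the hooks. Section \ref{conclud} deals with the remaining parameters and assembles the classification, Theorem \ref{main}.

\section{\label{prelim}Preliminary Results}

No condition is placed on $q$ and $t$ unless one is stated. We use the following standard facts about $\hH$ (see \cite{M2}): the $\xi_i$ commute, symmetric polynomials in them are central, and $\xi_i=t^{-1}T_i\xi_{i+1}T_i$.

\subsection{Singular polynomials and leading exponents}

The element $\rho:=t^{1-N}T_{N-1}\cdots T_1$ of $\cH$ satisfies the relations (\ref{wrel}) in place of $w$. We regard every $\cH$-module $V$ as an $\hH$-module by letting $w$ act as $\rho$; then $\xi_i=\omega_i$ on $V$. By \cite[Section 3]{D}, $\Sing$ is stable under $\cH$ and $w=\rho$ on it (the calculation there is valid for all $q,t$). Hence
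\begin{equation}\label{hom}
\Hom_{\cH}(V,\Sing)=\Hom_{\hH}(V,\cP).
\end{equation}

For $\alpha\in\mathbb{N}_0^N$ let $\alpha^+$ be its nonincreasing rearrangement, and let $\prec$ be the dominance order. For exponents of equal degree, $\beta\lhd\alpha$ means that $\beta^+\prec\alpha^+$, or that $\beta^+=\alpha^+$ and $\beta\prec\alpha$. By \cite{BF},
\begin{equation}\label{tri}
\xi_ix^\alpha\in q^{\alpha_i}t^{N-r_\alpha(i)}x^\alpha+\mathrm{span}\{x^\beta:\beta\lhd\alpha\},
\end{equation}
where $r_\alpha$ is a permutation, equal to the identity when $\alpha$ is a partition. The next two lemmas come from \cite[Sections 3 and 4]{D}.

\begin{lemma}\label{lead}
Let $V\ne0$ be an $\cH$-submodule of one homogeneous component of $\Sing$, and let $\lambda$ be $\lhd$-maximal among the exponents appearing in $V$. Then $\lambda$ is a partition, and $(q^{\lambda_i}t^{N-i})_{i=1}^N$ is a joint eigenvalue of the $\omega_i$ on $V$.
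\end{lemma}

\begin{proof}
Besides $x^\gamma$ and $x^{s_i\gamma}$, only monomials $x^\beta$ with $\beta^+\prec\gamma^+$ appear in $T_ix^\gamma$. If $\gamma_i<\gamma_{i+1}$ the coefficient of $x^{s_i\gamma}$ is $t$. Suppose that $\lambda_i<\lambda_{i+1}$ and that $x^\lambda$ appears in $p\in V$. By maximality no other monomial of $p$ contributes to $x^{s_i\lambda}$ in $T_ip$. So $s_i\lambda\rhd\lambda$ appears in $V$, a contradiction. By (\ref{tri}) the coefficient of $x^\lambda$, as a linear form on $V$, is a joint eigenvector of the transposed $\xi_i$ with the stated eigenvalues.
\end{proof}

\begin{lemma}[{\cite[Section 4]{D}}]\label{restr}
Suppose $p$ is singular and has degree at most $k$ in each variable. Then the coefficient of $x_1^k$ in $p$ is singular as a polynomial in $x_2,\dots,x_N$.
\end{lemma}

Indeed, it is shown there, for all $q,t$, that on such polynomials taking this coefficient intertwines $\xi_i$ and $\omega_i$ ($i\ge2$) with the corresponding operators in $N-1$ variables.

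\subsection{Tableaux}

Suppose that
\begin{equation}\label{ss}
t^n\ne1\quad\text{for }2\le n\le N .
\end{equation}
Then $\cH$ is semisimple, and its irreducible modules $V_\tau$ are labelled by the partitions $\tau$ of $N$, the \emph{isotypes} (see \cite{DJ} and \cite[Section 2]{D}). A basis of $V_\tau$ is indexed by the reverse standard Young tableaux (RSYT) of shape $\tau$, that is, the fillings by $1,\dots,N$ which decrease along rows and columns. In this basis the $T_i$ have matrices rational in $t$ and regular under (\ref{ss}). Moreover $\omega_iY=t^{c(i,Y)}Y$, where $c(i,Y)$ is the column of $i$ minus its row, and these eigenvalues determine $Y$. The identity $\prod_{|c|<N}(\omega_i-t^c)=0$ persists for all $t\neq0$, so the eigenvalues of $\omega_i$ are always powers of $t$.

\begin{definition}
For $1\le e\le\infty$, an RSYT $Y$ is \emph{$e$-admissible} if $c(i,Y)\equiv N-i\pmod e$ for all $i$; for $e=\infty$ this means equality. The number of $e$-admissible RSYT of shape $\tau$ is denoted $\kappa_e(\tau)$.
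\end{definition}

The known classification is as follows. Let $\Lambda(q,t):=\{(a,b)\in\Z^2:q^at^b=1\}$.

\begin{theorem}[\cite{CD,D}]\label{known}
Suppose $\Lambda(q,t)=\Z(m,n)$ with $m\ge1$ and $2\le n\le N$. The isotypes of nonconstant singular polynomials are exactly the partitions of $N$ of the form
\[
\tau=(dn-1,(n-1)^{L-1},r),\qquad d,L\ge1,\quad 1\le r\le n-1 .
\]
Such a $\tau$ occurs in degree $m\sum_{j\ge2}(d+j-2)\tau_j$.
\end{theorem}

\subsection{Difference operators}

Let $K=\C(x_1,\dots,x_N)$ and $W=\Z^N\rtimes\cS_N$. The standard generator $\Gamma_i$ of $\Z^N$ acts on $K$ by $x_i\mapsto qx_i$. Let $\cA=K\rtimes W$ be the skew group algebra. We keep the whole group $W$ even when its action on $K$ is not faithful. In $\cA$ put
\[
w=\Gamma_Ns_{N-1}\cdots s_1,\qquad
T_i=\frac{(1-t)x_{i+1}}{x_i-x_{i+1}}+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}\,s_i .
\]
The relations of $\cH$ hold because $K\rtimes\cS_N$ acts faithfully on $K$. The relations (\ref{wrel}) hold because $T_i$ depends only on $s_i$ and $x_{i+1}/x_i$. So we have a homomorphism $\hH\to\cA$. It sends the standard basis element $T_\sigma$ ($\sigma\in W$) to a nonzero $K$-multiple of $\sigma$ plus shorter elements. Therefore $\cA=K\otimes_\C\hH$.

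For a finite-dimensional $\hH$-module $V$ define
\[
M(V):=\cA\otimes_{\hH}V=K\otimes_\C V,\qquad\text{so that}\quad
\Hom_{\hH}(V,K)=\Hom_\cA(M(V),K).
\]
The group $W$ acts semilinearly on $M(V)$. Solving the formula for $T_i$ for $s_i$ gives $s_i(1\otimes v)=R_i(x_{i+1}/x_i)v$, where
\begin{equation}\label{R}
R_i(z)=\frac{(1-z)T_i-(1-t)z}{t-z},\qquad R_i(0)=t^{-1}T_i,\quad R_i(\infty)=tT_i^{-1}.
\end{equation}
Since $\Gamma_i=s_i\cdots s_{N-1}ws_1\cdots s_{i-1}$, we get $\Gamma_i(1\otimes v)=Q_iv$ with the qKZ matrix
\begin{equation}\label{Q}
Q_i=R_i\Big(\frac{x_{i+1}}{x_i}\Big)\cdots R_{N-1}\Big(\frac{x_N}{x_i}\Big)\,w\,
R_1\Big(\frac{x_1}{qx_i}\Big)\cdots R_{i-1}\Big(\frac{x_{i-1}}{qx_i}\Big).
\end{equation}

\section{\label{necessary}Necessary Conditions at Roots of Unity}

In this section and the next, $q$ is a primitive $\ell$-th root of unity ($\ell\ge1$), $t\ne0$ is arbitrary, and $V$ is any finite-dimensional $\hH$-module. Put
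\[
\theta:=t^\ell,\qquad X_i:=x_i^\ell,\qquad \cZ:=\C[X_1,\dots,X_N]^{\cS_N},\qquad \one:=(1,\dots,1).
\]
Multiplication by elements of $\cZ$ commutes with $T_i$ and $w$, and $\cP$ is a free $\cZ$-module of finite rank. So $\Hom_{\hH}(V,\cP)$ is a finitely generated, graded, torsion-free $\cZ$-module.

\begin{definition}
Let $\mu(V)$ be the rank of $\Hom_{\hH}(V,\cP)$ over $\cZ$. Let $\kappa(V)$ be the dimension of the joint generalized eigenspace of $\xi_1^\ell,\dots,\xi_N^\ell$ in $V$ for the eigenvalue $(\theta^{N-i})_{i=1}^N$.
\end{definition}

If (\ref{ss}) holds and $e$ is the order of $\theta$, then $\kappa(V_\tau)=\kappa_e(\tau)$.

The \emph{monodromy operators} $\Psi_i:=\Gamma_i^\ell$ act trivially on $K$. Hence they act on $M(V)$ as commuting $K$-linear operators. By an \emph{eigenvalue of $\Psi$} we mean a joint eigenvalue in $\overline K^N$, where $\overline K$ is an algebraic closure of $K$. Its multiplicity is the dimension of the generalized eigenspace.

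\begin{proposition}\label{descent}
$\mu(V)=\dim_K M(V)\big/\sum_i(\Psi_i-1)M(V)$.
\end{proposition}

\begin{proof}
Every element of $K$ has a denominator in $\cZ$. So $\mu(V)$ is the dimension of $\Hom_{\hH}(V,K)=\Hom_\cA(M(V),K)$ over the fraction field $K_0$ of $\cZ$. The subgroup $\ell\Z^N$ is normal in $W$, so the stated quotient $M'$ is an $\cA$-module, and every $\cA$-map $M(V)\to K$ factors through it. The finite group $W/\ell\Z^N$ is the Galois group of $K/K_0$, and it acts semilinearly on $M'$. By Galois descent $M'$ is a direct sum of copies of the $\cA$-module $K$. Finally $\Hom_\cA(K,K)=K_0$.
\end{proof}

\begin{corollary}\label{free}
If $\mu(V)=1$ then $\Hom_{\hH}(V,\cP)$ is free over $\cZ$ on one homogeneous generator.
\end{corollary}

\begin{proof}
Let $F\neq0$ be a homogeneous element of least degree. Any other nonzero homogeneous element $F'$ satisfies $gF'=hF$ with $g,h$ homogeneous and coprime in the polynomial ring $\cZ$. As $\cP$ is free over $\cZ$, $g$ divides all values of $F$. Then $F/g$ is again a homomorphism to $\cP$, so $g$ is constant.
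\end{proof}

Choose multiplicatively independent real numbers $|x_1|>\dots>|x_N|>0$, and for a polynomial put $|\sum c_\alpha x^\alpha|=\max\{\prod_i|x_i|^{\alpha_i}:c_\alpha\ne0\}$. This defines a non-archimedean absolute value on $K$, which we extend to $\overline K$. It is trivial on $\C$ and its residue field is $\C$. Let $\mathcal O\subset\overline K$ be the valuation ring.

\begin{lemma}\label{limit}
The eigenvalues of $\Psi$ lie in $\mathcal O^N$. Their residues, counted with multiplicity, are the joint eigenvalues of the operators $\theta^{i-N}\xi_i^\ell$ on $V$.
\end{lemma}

\begin{proof}
In (\ref{Q}) the arguments to the left of $w$ have absolute value less than $1$, and those to the right have absolute value greater than $1$. By (\ref{R}), $Q_i$ has entries in $\mathcal O$, and its residue is
\[
t^{i-N}\,t^{i-1}\,T_i\cdots T_{N-1}wT_1^{-1}\cdots T_{i-1}^{-1}=t^{i-N}\xi_i .
\]
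The same is true after replacing $x_i$ by $q^kx_i$. The matrix of $\Psi_i$ is $Q_i\,\Gamma_i(Q_i)\cdots\Gamma_i^{\ell-1}(Q_i)$, so it has entries in $\mathcal O$ and residue $\theta^{i-N}\xi_i^\ell$. Its eigenvalues are integral over $\mathcal O$, hence belong to $\mathcal O$. Now reduce the identity
\[
\det\Big(u-\sum_iz_i\Psi_i\Big)=\prod_\psi\Big(u-\sum_iz_i\psi_i\Big),
\]
in which $u,z_i$ are indeterminates and $\psi$ runs over the eigenvalues of $\Psi$.
\end{proof}

So exactly $\kappa(V)$ eigenvalues of $\Psi$ have residue $\one$, and Proposition \ref{descent} gives $\mu(V)\le\kappa(V)$. It remains to show that these eigenvalues are equal to $\one$.

\section{\label{exist}Existence}

Let $E_k$ be the elementary symmetric polynomial of degree $k$. For $I\subset\{1,\dots,N\}$ write $\Gamma_I=\prod_{i\in I}\Gamma_i$, define $\Psi_I$ and $\psi_I$ in the same way, and set
\[
A_I(x;t):=t^{\binom{\#I}2}\prod_{i\in I,\ j\notin I}\frac{tx_i-x_j}{x_i-x_j},\qquad
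\mathcal D_k:=\sum_{\#I=k}A_I(x;t)\Gamma_I .
\]
The $\mathcal D_k$ are the Macdonald operators \cite[VI.3]{M1}; they commute with $\cS_N$. For generic $(q,t)$ it is well known that $E_k(\xi)$ and $\mathcal D_k$ agree on symmetric polynomials \cite{M2}: both act on the Macdonald polynomial $P_\lambda$ by $E_k(q^{\lambda_1}t^{N-1},\dots,q^{\lambda_N})$.

Write $E_k(\xi)-\mathcal D_k=\sum f_{\nu,\sigma}\Gamma^\nu\sigma$ with $\nu\in\Z^N$ and $\sigma\in\cS_N$. For generic $q$ the $\Gamma^\nu$ are distinct ring homomorphisms on symmetric polynomials, hence are independent over $K$. So $\sum_\sigma f_{\nu,\sigma}=0$ for each $\nu$. The denominators involved are products of factors $x_i-q^hx_j$ with $i\ne j$ and powers of $q,t$, so this identity holds for all nonzero $q,t$. Thus
\begin{equation}\label{mac}
E_k(\xi)v=\mathcal D_kv\quad\text{for every $\cS_N$-fixed vector $v$ of an $\cA$-module.}
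\end{equation}

The centrality in the next proposition is known (compare \cite{VaVa}). We prove it together with the explicit formula.

\begin{proposition}\label{central}
The element $C_k:=E_k(\xi_1^\ell,\dots,\xi_N^\ell)$ is central in $\cA$, and
\[
C_k=\sum_{\#I=k}A_I(X;\theta)\Psi_I .
\]
\end{proposition}

\begin{proof}
Let $\Phi=x_Nw$ be the Knop--Sahi raising operator. From $T_ix_iT_i=tx_{i+1}$, $wx_1=qx_Nw$, $wx_{i+1}=x_iw$ and (\ref{wrel}) we obtain
\begin{align*}
\xi_N\Phi&=t^{N-1}wT_1^{-1}\cdots T_{N-1}^{-1}x_Nw=wx_1T_1\cdots T_{N-1}w=q\Phi\xi_1,\\
\xi_{N-1}\Phi&=t^{N-1}x_NT_{N-1}^{-1}w^2T_2^{-1}\cdots T_{N-1}^{-1}=\Phi\xi_N .
\end{align*}
As $T_i\Phi=\Phi T_{i+1}$ for $i\le N-2$, downward induction gives $\xi_i\Phi=\Phi\xi_{i+1}$ for all $i<N$. Since $q^\ell=1$, $C_k$ commutes with $\Phi$. It is central in $\hH$, so it commutes with $x_N=\Phi w^{-1}$, and then with every $x_i=tT_i^{-1}x_{i+1}T_i^{-1}$. Hence $C_k$ is central in $\cA=K\otimes\hH$. An element of $\cA$ which commutes with $K$ involves only group elements acting trivially on $K$. Therefore $C_k$ is a $K$-combination of the $\Gamma^\nu$ with $\nu\in\ell\Z^N$.

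The symmetric polynomial $E_k(y_1^\ell,\dots,y_N^\ell)$ has degree at most $\ell$ in each variable. So it is a linear combination of products $E_{j_1}\cdots E_{j_\ell}$ with $j_r\geq0$ and $\sum j_r=k\ell$, and comparing leading monomials shows that $E_k^\ell$ has coefficient $1$. Apply (\ref{mac}) repeatedly to the generator of $\cA\otimes_{\C\cS_N}\C$, a module with $K$-basis $\{\Gamma^\nu\}$. It follows that $C_k$ is the same combination of the products $\mathcal D_{j_1}\cdots\mathcal D_{j_\ell}$.

These products involve only $\Gamma^\nu$ with $0\le\nu_i\le\ell$ and $\sum\nu_i=k\ell$. If also $\nu\in\ell\Z^N$, then $\Gamma^\nu=\Psi_I$ with $\#I=k$, and each of the $\ell$ factors must contribute $\Gamma_I$. So the coefficient of $\Psi_I$ comes from $\mathcal D_k^\ell$ alone, and it equals
\[
t^{\ell\binom k2}\prod_{i\in I,\ j\notin I}\ \prod_{r=0}^{\ell-1}\frac{tq^rx_i-x_j}{q^rx_i-x_j}=A_I(X;\theta).
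\]
\end{proof}

The eigenvalues of $\Psi$ therefore satisfy $N$ explicit equations. When $\theta$ is a root of unity, $\one$ may be a multiple solution of them, so Hensel's lemma does not apply. The following lemma takes its place.

\begin{lemma}\label{rigid}
Suppose $\psi\in\mathcal O^N$ has residue $\one$ and
\[
\sum_{\#I=k}A_I(X;\theta)\psi_I=E_k(\theta^{N-1},\dots,\theta,1),\qquad1\le k\le N .
\]
Then $\psi=\one$.
\end{lemma}

\begin{proof}
Let $\Delta=\det(X_i^{N-j})_{i,j}$. Replacing $X_i$ by $\theta X_i$ for all $i\in I$ multiplies $\Delta$ by $A_I(X;\theta)$. Expanding by multilinearity in the rows, as in \cite[VI.3]{M1}, and using the hypothesis, we find
\begin{equation}\label{det}
\det\Big(X_i^{N-j}\big(u+\theta^{N-j}\psi_i\big)\Big)_{i,j}
=\Delta\sum_Iu^{N-\#I}A_I(X;\theta)\psi_I=\Delta\prod_{j=1}^N\big(u+\theta^{N-j}\big).
\end{equation}
Since $|X_1|>\dots>|X_N|$, the diagonal term of $\Delta$ strictly dominates the others. That is, $|\prod_iX_i^{N-\sigma(i)}|<|\Delta|$ for every permutation $\sigma\ne\mathrm{id}$.

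Suppose $\eta:=\max_i|\psi_i-1|>0$, and let the maximum be attained at $i=h$. Put $u=-\theta^{N-h}\psi_h$ and $J=\{j:\theta^{j}=\theta^{h}\}$. For $j\in J$ and any $i$,
\[
|u+\theta^{N-j}|=\eta,\qquad |u+\theta^{N-j}\psi_i|=|\psi_i-\psi_h|\le\eta .
\]
For $j\notin J$ both $u+\theta^{N-j}$ and $u+\theta^{N-j}\psi_i$ have nonzero residue, so they have absolute value $1$. Hence the right side of (\ref{det}) has absolute value $|\Delta|\eta^{\#J}$.

On the left side, the term of the identity permutation vanishes, because the $(h,h)$ entry is $0$. Every other term uses each column once, so its absolute value is less than $|\Delta|\eta^{\#J}$. This contradicts the ultrametric inequality.
\end{proof}

\begin{theorem}\label{rank}
The multiplicity of $\one$ as an eigenvalue of $\Psi$ on $M(V)$ is $\kappa(V)$. Consequently
\[
\min(1,\kappa(V))\le\mu(V)\le\kappa(V).
\]
In particular $\Hom_{\hH}(V,\cP)\ne0$ if and only if $\kappa(V)>0$.
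\end{theorem}

\begin{proof}
The generalized eigenspaces of the $C_k$ in $V$ are submodules, and the first assertion is additive in $V$. So we may assume that each $C_k$ has a single eigenvalue $c_k$ on $V$. If $\kappa(V)=0$, Lemma \ref{limit} shows that $\one$ is not an eigenvalue of $\Psi$.

If $\kappa(V)>0$ then $c_k=E_k(\theta^{N-1},\dots,1)$. By centrality $C_k(f\otimes v)=f\otimes C_kv$, so $c_k$ is also the only eigenvalue of $C_k$ on $M(V)$. By Proposition \ref{central}, every eigenvalue $\psi$ of $\Psi$ satisfies the equations of Lemma \ref{rigid}. Hence the $\kappa(V)$ eigenvalues with residue $\one$ are all equal to $\one$.

The quotient in Proposition \ref{descent} is a quotient of the generalized eigenspace for $\one$. The commuting operators $\Psi_i-1$ are nilpotent on that space, so the quotient is nonzero whenever the space is nonzero.
\end{proof}

\section{\label{hooks}Hook Isotypes}

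In this section (\ref{ss}) is assumed. We compute $\mu(V_\tau)$ for $\tau=(N-k,1^k)$.

\subsection{A model for the isotype $(N-1,1)$}

In this subsection $t=q^{-m}$, where $m\ge1$ and $q,q^2,\dots,q^m\ne1$. Here $q$ may or may not be a root of unity. Let $z$ be a new variable, on which $W$ acts trivially, and define
\[
\phi(y):=\prod_{k=1}^m(z-q^{-k}y),\qquad
G_j:=\prod_{i\le j}\phi(x_i)\prod_{i>j}\phi(qx_i)=G_0\prod_{i\le j}\frac{z-tx_i}{z-x_i},
\]
\[
u_j:=\frac{G_j-G_{j-1}}{1-t}=G_{j-1}\frac{x_j}{z-x_j}\qquad(1\le j\le N).
\]
Up to a common factor the $u_j$ are the usual weight functions of the qKZ theory. They are polynomials in $z$ of degree less than $mN$, divisible by $\prod_i\prod_{k=1}^{m-1}(z-q^{-k}x_i)$. They are independent over $K$, because $u_j/G_0$ has a pole at $x_j$ and none at $x_i$ for $i>j$. Direct calculation gives
\[
T_ju_j=u_{j+1},\qquad T_iu_j=tu_j\quad(j\ne i,i+1).
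\]
So the $u_j$ span a module isomorphic to $V_{(N)}\oplus V_{(N-1,1)}$. The summand $U\cong V_{(N-1,1)}$ has the basis $y_j:=u_{j+1}-tu_j$ ($1\le j<N$). From $u_j(0)=-t^{j-1}G_0(0)$ we get $y_j(0)=0$.

Since $wG_j=G_{j-1}$ for $j\geq1$ and $G_0(z)=t^{-N}G_N(z/q)$, we have
\[
wu_1(z)=t^{-N}u_N(z/q),\qquad wu_j=u_{j-1}\quad(j\ge2).
\]
The formulas for $T_i$ give $\rho u_1=t^{1-N}u_N$, and $\rho u_j=u_{j-1}+(t-1)t^{j-1-N}u_N$ for $j\ge2$. Writing $\delta g(z):=g(z/q)-g(z)$, we conclude that
\begin{equation}\label{wy}
\begin{gathered}
wy_j=\rho y_j=y_{j-1}\quad(j\ge2),\\
\rho y_1=u_1-t^{1-N}u_N,\qquad wy_1=\rho y_1-t^{1-N}\delta u_N .
\end{gathered}
\end{equation}

Let $\mathcal E$ be the $K$-space of pairs $(f,\gamma)$, where $f\in zK[z]$ has degree less than $mN$ and $\gamma:\{1,\dots,N\}\times\Z\to K$ satisfies
\[
\gamma(i,k-1)-\gamma(i,k)=f(q^kx_i).
\]
A pair is determined by $f$ and one value of $\gamma$ for each $i$, so $\dim\mathcal E=mN-1+N$. Let $\cS_N$ act on the indices $(i,k)$ through $i$, and let $\Gamma_j$ add $1$ to $k$ when $i=j$. Then $(i,k)\mapsto q^kx_i$ is $W$-equivariant. Thus $\mathcal E$ is an $\cA$-module, with $\sigma\in W$ acting on the coefficients of $f$ and by $(\sigma\gamma)(\cdot)=\sigma(\gamma(\sigma^{-1}\cdot))$.

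For $g\in K[z]$ of degree less than $mN$, let $\partial g\in\mathcal E$ be the pair formed by $\delta g$ and $(i,k)\mapsto g(q^kx_i)$. The map $\partial$ is equivariant. It is injective, because the $mN$ points $q^{-k}x_i$ ($1\le k\le m$) are distinct. So $\cC:=\mathcal E/\mathrm{im}\,\partial$ is an $\cA$-module of dimension $N-1$ over $K$.

\begin{proposition}\label{model}
$M(V_{(N-1,1)})\cong\cC$ as $\cA$-modules.
\end{proposition}

\begin{proof}
Let $y\in zK[z]$ have degree less than $mN$ and vanish at all $q^{-k}x_i$ with $1\le k\le m-1$. There is a unique pair $\hat y=(y,\gamma)$ with $\gamma(i,k)=0$ for $-m\le k\le-1$. The map $y\mapsto\hat y$ is $K$-linear and commutes with $\cS_N$, hence with the $T_i$. We claim that
\[
w\hat y_j=\widehat{\rho y_j}\quad(j\ge2),\qquad w\hat y_1=\widehat{\rho y_1}-t^{1-N}\partial u_N .
\]
The first components agree by (\ref{wy}). The second component of $w\hat y_j$ vanishes at $(i,-1)$ for $i<N$ and at $(N,0)$, so it is enough to check this for the right sides. The second component of $\hat y$ takes the value $-y(x_N)$ at $(N,0)$. The check now follows from (\ref{wy}), because $u_i(x_N)=0$ and $u_N(x_i/q)=0$ for $i<N$.

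Thus $y\mapsto\hat y$ is an $\hH$-map from $U$ to $\cC$, and it induces an $\cA$-map $M(U)\to\cC$. If $y\in K\otimes U$ and $\hat y=\partial g$, then $g$ has $mN$ distinct roots, so $g=0$ and $y=0$. The map is therefore injective, and the dimensions are equal.
\end{proof}

Let $\epsilon_j\in\cC$ be the class of $(0,\gamma)$, where $\gamma(i,k)$ is $1$ for $i=j$ and $0$ otherwise. The $\epsilon_j$ are fixed by the $\Gamma_i$ and permuted by $\cS_N$. Their sum is the class of $\partial1$, which is $0$.

\begin{corollary}\label{none}
If $q$ is not a root of unity and $t=q^{-m}$ with $m\geq1$, then $V_{(N-1,1)}$ does not occur.
\end{corollary}

\begin{proof}
Every $f$ as above has the form $\delta g$, so the $\epsilon_j$ span $\cC$. An $\cA$-map $\cC\to K$ sends them to rational functions fixed by all $\Gamma_i$, that is, to constants. These constants are equal and have sum $0$, so the map is zero.
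\end{proof}

\subsection{Exterior powers}

Now let $t$ be subject only to (\ref{ss}), and let $U=V_{(N-1,1)}$. Let $Y_j$ ($1\le j<N$) be the RSYT of this shape with $j$ in the second row. Then
\begin{equation}\label{eta}
c(i,Y_j)-(N-i)=\begin{cases}0,&i>j,\\ j-N-1,&i=j,\\ -1,&i<j.\end{cases}
\end{equation}
For the hook RSYT with $j_1,\dots,j_k$ below the first row, $c(i,Y)-(N-i)$ is the sum of the values (\ref{eta}) for $j=j_1,\dots,j_k$.

\begin{lemma}\label{wedge}
$M(V_{(N-k,1^k)})\cong\bigwedge^k_KM(U)$ as $\cA$-modules.
\end{lemma}

\begin{proof}
On $U$ the operator $T_i$ is diagonalizable, with $-1$ as a simple eigenvalue and all other eigenvalues equal to $t$. So $t\bigwedge^k(t^{-1}T_i)$ defines an action of $\cH$ on $\bigwedge^kU$. The elements $\rho$ and $t^{i-N}\omega_i$ are products of the $t^{-1}T_j$, so they act by their exterior powers. Comparing eigenvalues of the $\omega_i$ shows that $\bigwedge^kU\cong V_{(N-k,1^k)}$. By (\ref{R}), $R_i(z)$ is $1$ on the $t$-eigenspace of $T_i$ and a fixed scalar on the $(-1)$-eigenspace. Hence it too acts by its exterior power. So the generators $s_i$ and $w$ of $W$ act in the same way on both sides.
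\end{proof}

We use the convention that $\binom n0=1$ for every integer $n$, and $\binom nr=0$ if $r>0$ and $n<r$.

\begin{theorem}\label{hook}
Let $q$ have order $\ell$, let $t^\ell$ have order $e$, and assume (\ref{ss}). Let $\mu_k=\mu(V_{(N-k,1^k)})$ for $0\le k<N$.
\begin{enumerate}
\item If $e\ge3$, then $\mu_k=1$ when $k=0$, or when $k=1$ and $e$ divides $N$. Otherwise $\mu_k=0$.
\item If $e=2$, then $\mu_k=0$ when $N$ and $k$ are both odd. Otherwise $\mu_k=\binom{\lfloor(N-1)/2\rfloor}{\lfloor k/2\rfloor}$.
\item If $e=1$, write $t=q^{-m}$ with $1\le m<\ell$, and put $b=\lceil mN/\ell\rceil-1$ and $a=N-1-b$. Then
\[
\mu_k=\sum_{\substack{i,j\ge0\\ j-i=b-k}}\binom{a-j}{i}\binom{b-i}{j}.
\]
In particular $\mu_1=b$ if $b>0$, and $\mu_1=N-1$ if $b=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose $k\geq1$, and let $j$ be the largest entry below the first row of an admissible hook RSYT. By (\ref{eta}), $e$ divides $N+1-j$. If $j>1$, then at $i=j-1$ the quantity $c(i,Y)-(N-i)$ is congruent to $-1$ or $-2$ modulo $e$, which is impossible. So $j=1$, $k=1$ and $e$ divides $N$; in that case $Y_1$ is admissible. Apply Theorem \ref{rank}.

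(2) Here $\theta=-1$. Let $\chi_r$ be the vector whose first $r$ entries are $-1$ and whose other entries are $1$. By Lemma \ref{limit} and (\ref{eta}), the residues of the eigenvalues of $\Psi$ on $M(U)$ are the $\chi_r$ with $0\le r\le N-2$ and $r\equiv N\pmod2$. Each $r\ge1$ occurs twice, and $r=0$ occurs once if $N$ is even. Grouping generalized eigenspaces by residue gives $\overline K\otimes M(U)=\bigoplus_rB_r$.

The $k$-th exterior power is the direct sum of the $\Psi$-stable spaces $\bigotimes_r\bigwedge^{k_r}B_r$ with $\sum k_r=k$. The eigenvalues on such a summand have residue $\prod_r\chi_r^{k_r}$. This equals $\one$ exactly when $k_r\in\{0,2\}$ for all $r\ge1$, and then the summand is a line. By Theorem \ref{rank}, $\Psi$ acts trivially on each of these lines. So $\mu_k$ is their number, which is as stated.

(3) We use Proposition \ref{model}. Let $P_n$ be the space of polynomials over $K$ of degree less than $n$, and let $\ev_h$ denote evaluation at $X_h$. The number $b$ counts the positive multiples of $\ell$ below $mN$. For the class $v\in\cC$ of $(f,\gamma)$, with $f=\sum f_nz^n$, set
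\[
\beta_v(Z):=\sum_{r=1}^bf_{r\ell}Z^{r-1}\in P_b .
\]
The polynomials $\delta g$ are exactly those $f$ for which this sum is zero. So $v\mapsto\beta_v$ is well defined and onto, and its kernel is spanned by the $\epsilon_h$.

The relations among the $\epsilon_h$ come from $g\in K[z^\ell]$. They are $\sum_hp(X_h)\epsilon_h=0$ with $\deg p\le b$. Put $d_h=\prod_{i\ne h}(X_h-X_i)$. As $\sum_hp(X_h)/d_h=0$ whenever $\deg p\le N-2$, the assignment $\epsilon_h\mapsto\ev_h/d_h$ identifies the span of the $\epsilon_h$ with the dual space $P_a^*$.

The operator $\Psi_h$ only replaces $\gamma(h,n)$ by $\gamma(h,n-\ell)$, and the difference of these is $\sum_{r=0}^{\ell-1}f(q^rx_h)$. Therefore
\[
\Psi_hv=v+\ell X_h\,\beta_v(X_h)\,\epsilon_h .
\]
Choose a $K$-linear splitting $\cC^*=P_a\oplus P_b^*$. The transpose of $\Psi_h-1$ vanishes on $P_b^*$, and on $P_a$ it is a nonzero multiple of $p\mapsto p(X_h)\ev_h$. By Proposition \ref{descent} and Lemma \ref{wedge}, $\mu_k$ is the dimension of the joint fixed space of the transposed $\Psi_h$ in
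\[
\textstyle\bigwedge^k\cC^*=\bigoplus_i\bigwedge^iP_a\otimes\bigwedge^{k-i}P_b^*
\cong\bigoplus_i\bigwedge^iP_a\otimes\bigwedge^{j}P_b,\qquad j=b-k+i .
\]
An element of the summand $(i,j)$ is a polynomial $H(\alpha_1,\dots,\alpha_i;\beta_1,\dots,\beta_j)$. It is alternating in each group of variables, of degree less than $a$ in each $\alpha_r$, and of degree less than $b$ in each $\beta_s$.

Since $\Psi_h-1$ has rank at most one on $\cC$, the transpose of $\Psi_h-1$ on the exterior power contracts the first factor with $\ev_h$ and multiplies the second by $\ev_h\in P_b^*$, up to a nonzero scalar. Under the above identification it maps the summand $(i,j)$ to $(i-1,j-1)$ by the substitution $\alpha_1=\beta_1=X_h$; it is zero if $ij=0$.

The polynomial $H(Z,\alpha_2,\dots;Z,\beta_2,\dots)$ has degree at most $a+b-2=N-3$ in $Z$. So it vanishes at $X_1,\dots,X_N$ only if it is zero. Hence $H$ is fixed exactly when it is divisible by $\prod_{r,s}(\alpha_r-\beta_s)$. The quotient is an arbitrary polynomial, alternating in each group, of degree less than $a-j$ in each $\alpha_r$ and less than $b-i$ in each $\beta_s$. These form a space of dimension $\binom{a-j}{i}\binom{b-i}{j}$.
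\end{proof}

\section{\label{conclud}Concluding Argument}

It remains to consider the parameters at which $q$ is not a root of unity and Theorem \ref{known} does not apply.

\begin{proposition}\label{other}
Suppose $q$ is not a root of unity and there is a nonconstant singular polynomial. Then $\Lambda(q,t)=\Z(m,n)$ with $m\ge1$ and $2\le n\le N$.
\end{proposition}

\begin{proof}
We may replace $N$ by the least number of variables in which a nonconstant singular polynomial exists for these parameters. In one variable the condition reads $p(qx)=p(x)$, so $N\ge2$. Let $V$ be an irreducible submodule of $\Sing$ of degree $d>0$, and let $k$ be the largest exponent of any variable in $V$. By Lemma \ref{lead} there is a $\lhd$-maximal exponent $\lambda$ which is a partition with $\lambda_1=k$, and $q^k$ is a power of $t$. So $t$ is not a root of unity, and (\ref{ss}) holds.

By Lemma \ref{restr} and the minimality of $N$, the coefficient of $x_1^k$ in each element of $V$ is constant. Hence $\lambda=(d,0,\dots,0)$. By Lemma \ref{lead} some RSYT $Y$, whose shape is the isotype of $V$, has $c(i,Y)=N-i$ for $i\ge2$ and $t^{c(1,Y)}=q^dt^{N-1}$. As $q^d\ne1$, the entry $1$ lies in the second row. So $V\cong V_{(N-1,1)}$ and $q^dt^N=1$.

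The group $\Lambda(q,t)$ meets $\Z\times0$ trivially and contains $(d,N)$. It is therefore generated by some $(m,n)$ with $m\ge1$ and $n$ a positive divisor of $N$. Corollary \ref{none} excludes $n=1$.
\end{proof}

\begin{theorem}\label{main}
Let $q$ and $t$ be any nonzero complex numbers.
\begin{enumerate}
\item Suppose $q$ is not a root of unity. If $\Lambda(q,t)=\Z(m,n)$ with $m\ge1$ and $2\le n\le N$, the isotypes of nonconstant singular polynomials are those of Theorem \ref{known}. Otherwise $\Sing=\C$.
\item Suppose $q$ has order $\ell$. An irreducible $\cH$-module $V$ occurs if and only if $(t^{\ell(N-i)})_{i=1}^N$ is a joint eigenvalue of $\omega_1^\ell,\dots,\omega_N^\ell$ on $V$.
\item Suppose $q$ has order $\ell$, $t^\ell$ has order $e$, and (\ref{ss}) holds. Then the isotype $\tau$ occurs if and only if there is an $e$-admissible RSYT of shape $\tau$. In that case $\Hom_\cH(V_\tau,\Sing)$ has rank between $1$ and $\kappa_e(\tau)$ over $\cZ$. Every partition of $N$ occurs if $e=1$, and $\Sing=\cZ$ if and only if $e>N$.
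\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition \ref{other} together with Theorem \ref{known}. Part (2) and the first two claims of (3) follow from (\ref{hom}) and Theorem \ref{rank}. Every RSYT is $1$-admissible.

A polynomial of isotype $(N)$ is symmetric, and it is singular exactly when it is also fixed by $w$, hence by $W$. So this isotypic component of $\Sing$ is $\cZ$. If an admissible RSYT has the entry $j$ at the start of its second row, then $e$ divides $N+1-j$, so $e\le N$. Conversely, if $2\le e\le N$, entering $N,N-1,\dots,1$ into successive rows of length $e-1$ produces an admissible RSYT with at least two rows.
\end{proof}

For $N/2<e\le N$ the whole space can also be described.

\begin{corollary}\label{large}
In part (3) suppose $N/2<e\le N$, and let $m$ be the least positive integer with $q^mt^e=1$. Put
\[
(\tau,n_0)=\begin{cases}\big((e-1,N-e+1),\ m(N-e+1)\big),&N\le2e-2,\\
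\big((e-1,e-1,1),\ m(e+1)\big),&N=2e-1.\end{cases}
\]
Then the singular polynomials of isotype $\tau$ and degree $n_0$ form one irreducible module $V_0$, and $\Sing=\cZ\oplus(\cZ\otimes V_0)$.
\end{corollary}

\begin{proof}
Build an admissible RSYT by inserting $N,N-1,\dots$ in turn. As $N<2e$, a second row can only be started at the $e$-th step. If it is, the subsequent entries are forced to continue that row up to length $e-1$, and a last entry must start the third row. So besides the one-row tableau there is exactly one admissible RSYT $Y$, and its shape is $\tau$. By Theorem \ref{rank} and Corollary \ref{free}, $\Hom_\cH(V_\tau,\Sing)$ is free on one homogeneous generator. It remains to find its degree.

If $i$ lies in row $j$ of $Y$, then $c(i,Y)-(N-i)=-(j-1)e$. By Lemma \ref{lead}, a maximal exponent $\lambda$ of the generator is a partition with $\lambda_i\equiv(j-1)m\pmod\ell$ for such $i$. Since $0<m<\ell$, the parts of $\lambda$ increase by at least $m$ from each row of $Y$ to the next. So the degree is at least $m\sum_j(j-1)\tau_j=n_0$.

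For the converse consider the parameters $(qu^{-e},tu^m)$. If $u$ is transcendental, their group $\Lambda$ is $\Z(m,e)$, because $t^b$ is a power of $q$ only when $e$ divides $b$. By Theorem \ref{known} with $d=1$, the isotype $\tau$ then occurs in degree $n_0$. This says that a finite homogeneous linear system, whose coefficients are rational in $u$ and regular at $u=1$, has a nonzero solution for all transcendental $u$. Hence it has one at $u=1$.
\end{proof}

\begin{example}
Let $N=5$ and $qt^2=1$. If $q$ is not a root of unity, the isotypes which occur are $(5)$, $(3,1,1)$ and $(1^5)$. At the point $t=\exp(\pi\mathrm{i}/3)$ of the same curve we have $\ell=3$ and $e=2$. The isotypes are now
\[
(5),\quad(3,2),\quad(3,1,1),\quad(2,2,1),\quad(1^5),
\]
with $\kappa_2=1,1,2,1,1$. By Theorems \ref{rank} and \ref{hook} these numbers are also the ranks.

Next let $q$ have order $7$ and $t=q^{-m}$ with $1\le m\le6$. All seven partitions of $5$ occur, including $(2,1,1,1)$, which never occurs when $q$ is not a root of unity. For $m=1,2,3,5$ the isotype $(4,1)$ has rank $4,1,2,3$, while $\kappa_1((4,1))=4$. Thus both bounds of Theorem \ref{rank} are attained, and the rank is not a function of $\tau$ and $e$ alone.
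\end{example}

The irreducible modules of singular polynomials are now known for every pair $(q,t)$. At roots of unity the rank is always the corank, given by Proposition \ref{descent}, of explicit matrices built from (\ref{Q}). Under (\ref{ss}) we have evaluated it when $\kappa_e(\tau)\le1$ and when $\tau$ is a hook. A closed formula for the other shapes, and the degrees of the generators when $e\le N/2$, remain open.

\end{document}
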